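\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{T:Moves}{Theorem \ref{T:Moves}}
\newtheorem*{C:Parent}{Corollary \ref{C:Parent}}
\newtheorem*{T:Rounds}{Theorem \ref{T:Rounds}}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{move}{Move}

\begin{document}

\title{Classification of virtualized knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Virtualizing a set of crossings in a classical knot diagram gives a virtual knot with the same Jones polynomial. We determine exactly when two such virtual knots are equivalent: the marked classical diagrams must be related by two evident moves. In particular, the virtual knot determines the classical one. We deduce the virtualization conjecture of Fenn--Kauffman--Manturov for a class of sequences of unbounded length, including all sequences that virtualize only diagrams with planar Gauss words. The conjecture remains open in general. Our main tool, a net, cuts a knot in a thickened surface into tangles. We prove that a taut net displays every twice-punctured annulus.
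\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

To \emph{virtualize} a crossing of a knot diagram, cut out a small disk around it, turn the disk over, and reconnect its four ends to their original strands using virtual crossings. In the Gauss diagram, this reverses one arrow and keeps its sign. The operation is also called the Z-move, and Kauffman observed that it preserves the Jones polynomial \cite{kauff}. The \emph{virtualization conjecture} \cite{fkm,chrisman} asserts that two classical knots related by virtualizations and generalized Reidemeister moves are isotopic.

A \emph{marked diagram} $(E,A)$ is a knot diagram $E$ with a set $A$ of classical crossings. Write $E^A$ for the result of virtualizing the crossings in $A$. When $E$ is classical, we call the virtual knot represented by $E^A$ a \emph{virtualized knot}, and we call the knot represented by $E$ a \emph{parent} of it. Kauffman's virtual knots $\mathrm{Virt}(K)$, which have trivial Jones polynomial \cite{kauff,fikm}, are the virtualized knots that come from diagrams of the unknot.

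Earlier work asked whether such knots can be classical. Silver--Williams \cite{sw} and Dye--Kauffman \cite{dk} studied the virtualization of one crossing, and the latter also studied diagrams built from two tangles. Dye--Kaestner--Kauffman \cite{dkk} showed that the nontrivial knots $\mathrm{Virt}(K)$ are nonclassical. Their argument combines Manturov's invariance of Khovanov homology under virtualization with the unknot detection theorem of Kronheimer--Mrowka, and it settles the conjecture when one of the two knots is trivial.

We classify all virtualized knots. Two moves on a marked classical diagram $(E,A)$ clearly preserve the virtual knot $E^A$.

\begin{move}\label{M:R}
Perform a Reidemeister move on $E$ in which the crossings involved, before and after, are all marked or all unmarked.
\end{move}

\begin{move}\label{M:Turn}
Choose a disk whose boundary meets $E$ in two points. Rotate it by $\pi$ about an axis through these points, and interchange marked and unmarked crossings inside it.
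\end{move}

\begin{T:Moves}
Two marked classical knot diagrams have equivalent virtualizations if and only if they are related by Moves \ref{M:R} and \ref{M:Turn}.
\end{T:Moves}

Both moves preserve the classical knot, so we obtain:

\begin{C:Parent}
A virtual knot has at most one parent.
\end{C:Parent}

To apply this to the conjecture, call the passage from a virtual diagram $E$ to $E^A$ a \emph{round}. A round is \emph{planar} if the Gauss word of $E$ is planar, that is, if $E$ is itself a virtualization of a classical diagram. We also treat \emph{taut} rounds, in which $E$ need not have a planar Gauss word. Roughly, a round is taut if the edges of $E$ joining marked to unmarked crossings are as few as possible, and no two of them border the same pair of regions (Definition \ref{D:Taut}).

\begin{T:Rounds}
Suppose that a sequence of generalized Reidemeister moves, planar rounds, and taut rounds leads from one classical knot to another. Then the two knots are isotopic.
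\end{T:Rounds}

There is no restriction on the number or size of the rounds, or on the Reidemeister moves between them. We do not prove the conjecture for arbitrary rounds; \textsection\ref{S:Conclude} describes what remains.

The proofs are about primeness. Menasco showed that a composite alternating link looks composite \cite{men}. Kindred \cite{kindred} extended this to alternating links in thickened surfaces, where twice-punctured annuli take the place of decomposing spheres, as in the work of Korablev--Matveev \cite{km}. A nonclassical virtualized knot has twice-punctured annuli, possibly nonseparating, through every edge that joins a marked crossing to an unmarked one. We recover the marking from these annuli. To do so, we need to know that they are visible in diagrams that are far from alternating.

In \textsection\ref{S:Nets} we introduce \emph{nets}, which cut a knot in a thickened surface into tangles. In \textsection\ref{S:Annuli} we prove that, for a taut net, every twice-punctured annulus becomes visible after an isotopy of these tangles. In \textsection\ref{S:Two} we show that two nets can be made visible in one diagram, and \textsection\ref{S:Final} deduces the results above.

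Our Euler characteristic counts are of the kind introduced by Casson and Lackenby \cite{lack} and developed by Futer--Gu\'eritaud \cite{fg} and Howie--Purcell \cite{hp}. Adams et al.\ \cite{adams} use similar decompositions into tangles to bound volumes. The duality in Construction \ref{C:Dual} is a form of Petrie duality \cite{wilson}.

\section{Background}

\subsection{Notation}
We use the following conventions.
\begin{itemize}
\item Everything is piecewise linear, and knots are oriented.
\item $\Sigma$ is a closed, connected, oriented surface, and $K\subset\Sigma\times I$ is a knot with diagram $D\subset\Sigma$. The components of $\Sigma\setminus D$ are \emph{regions}.
\item The components of $\Sigma\times\partial I$ are the \emph{top} and \emph{bottom}. Subsets of them are \emph{horizontal}, and sets of the form $Y\times I$ are \emph{vertical}. A \emph{spanning arc} runs from the top to the bottom.
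\item An \emph{essential annulus} is a properly embedded annulus with one boundary circle on the top and one on the bottom, both homotopically nontrivial.
\item A \emph{square} is an embedded disk bounded by an arc in the top, an arc in the bottom, and two spanning arcs, called its \emph{ends}.
\item A \emph{puncture} of a surface is a transverse intersection with $K$.
\item Two edges of a graph are \emph{parallel} if they have the same endpoints.
\end{itemize}

\subsection{Knots in thickened surfaces}

Virtual knots correspond to stable equivalence classes of knots in thickened surfaces \cite{cks}. Every virtual knot diagram lies on a unique surface on which all of its regions are disks, its \emph{Carter surface}. We identify diagrams that have the same Gauss diagram. A knot $K\subset\Sigma\times I$ is {\bf nonstabilized} if it meets every essential annulus.

\begin{theorem}[Theorem 1 of \cite{kup}]\label{T:Kup}
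Two nonstabilized representatives of a virtual knot are related by a homeomorphism of pairs that preserves the orientations and the top.
\end{theorem}

We call $K$ {\bf locally trivial} if every ball that meets $K$ in one arc meets it in an unknotted arc. A compression of a twice-punctured essential annulus would give an unpunctured one. Hence, by the loop theorem:

\begin{obs}\label{O:Inc}
If $K$ is nonstabilized and $\cA$ is a twice-punctured essential annulus, then $\cA\setminus K$ is $\pi_1$-injective in the complement of $K$.
\end{obs}

We use the following fact without further comment.

\begin{fact}[\textsection 3 of \cite{wald}]
Let $F\neq S^2$ be a compact orientable surface. An essential annulus in $F\times I$, or a family of disjoint squares with vertical ends in $\partial F\times I$, can be made vertical by an isotopy fixing $\partial F\times I$. A homeomorphism between two such products that preserves the top and is a product map on $\partial F\times I$ is isotopic, fixing $\partial F\times I$, to a product map.
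\end{fact}

\subsection{Lines in a twice-punctured annulus}

Let $\cA$ be a twice-punctured annulus. A {\bf line} is an isotopy class of arcs that join the two boundary circles and miss the punctures. Two distinct lines are \emph{adjacent} if they have disjoint representatives. For a line $y$, let $\delta_y$ be the circle that misses $y$ and bounds a twice-punctured disk. Every circle bounding a twice-punctured disk is $\delta_y$ for a unique $y$.

\begin{fact}\label{F:Tree}
\leavevmode
\begin{enumerate}
\item The lines form a tree under adjacency. Along a geodesic leaving a line $v$, the intersection number with $v$ vanishes at the first two vertices and then increases strictly.
\item Let $c$ be $y$ or $\delta_y$, in minimal position with a line $v$ that it meets. Cut $\cA$ along $v$, and say that an arc of $c$ runs \emph{across} if it joins the two copies of $v$. Then every arc of $c$ separates the punctures, and fewer than $|c\cap v|$ arcs run across. The neighbor of $v$ in the direction of $y$ can be chosen to miss all the other arcs.
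\end{enumerate}
\end{fact}

\begin{proof}
Collapse the boundary circles to obtain the pillowcase $\R^2/(x\sim\pm x+2\Z^2)$, with boundary points $(0,0),(0,1)$ and punctures $(1,0),(1,1)$. Lines correspond to reduced fractions $p/q$ with $p$ odd, via the segment from $(0,0)$ to $(2q,p)$. Distinct lines $y=p/q$ and $p'/q'$ meet $|pq'-p'q|-1$ times, and $\delta_y$ meets the latter $2|pq'-p'q|$ times. So adjacent lines are Farey neighbors. By symmetry, take $v=1/0$. Every other line has exactly one adjacent line of smaller denominator, and its other adjacent lines have larger denominators. This gives (1).

Each straight arc of $c$ crosses the segment between the punctures once, so it separates them. Not all arcs run across, and the two copies of $v$ contain equally many endpoints. Therefore the arcs that do not run across cut off one puncture toward one copy of $v$, and the other puncture toward the other copy. Some neighbor of $v$ misses these arcs and meets each remaining arc once. It meets $c$ less often than $v$ does, so it lies in the direction of $y$.
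\end{proof}

\subsection{Counting}

Let a graph divide a compact surface $S$ into \emph{faces}. For a face $\phi$ with $c(\phi)$ corners, put $\kappa(\phi)=\chi(\phi)-c(\phi)/4$. Let $d(v)$ be the number of corners at a vertex $v$. Then
\begin{equation}\label{E:GB}
\chi(S)=\sum_\phi\kappa(\phi)+\sum_{v\notin\partial S}\Big(1-\frac{d(v)}4\Big)+\sum_{v\in\partial S}\Big(\frac12-\frac{d(v)}4\Big).
\end{equation}

\section{Nets, dual nets, and taut nets}\label{S:Nets}

\subsection{Nets and their duals}

\begin{definition}
Let $K\subset\Sigma\times I$ be nullhomologous over $\Z/2$. Given a graph $\Lambda\subset\Sigma$, call $v\times I$ a {\bf post} for each vertex $v$, and call $e\times I$ a {\bf wall} for each edge $e$. The components of $\Sigma$ cut along $\Lambda$ are {\bf tiles}. We call $\Lambda$ a {\bf net} for $K$ if it has no isolated vertices and:
\begin{itemize}
\item $K$ misses the posts and punctures each wall exactly once, and
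\item the tiles are colored red and blue, with different colors on the two sides of each edge.
\end{itemize}
\end{definition}

A net may be empty or disconnected, and its tiles need not be disks. We use the same name for an edge and its wall, and likewise for vertices and tiles. Every vertex has even degree. Since $D$ is checkerboard colorable, $\Lambda$ is bipartite, and so each boundary circle of a tile has an even number of sides.

\begin{construction}\label{C:Dual}
Cut $\Sigma\times I$ along the walls. Turn each red tile $T\times I$ over, reversing the orientations of both $T$ and $I$, and reglue each wall by a rotation through $\pi$ about its puncture. This gives a knot $K^*\subset\Sigma^*\times I$, with diagram $D^*$ and net $\Lambda^*$, the {\bf dual net}. The {\bf marked diagram of $\Lambda$} is $(E,A)$, where $E=D^*$ and $A$ is the set of crossings in red tiles. Thus $E^A=D$.
\end{construction}

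Reversing a checkerboard coloring of $D$ in the red tiles gives one of $D^*$, so $\Lambda^*$ is indeed a net, and $\Lambda^{**}=\Lambda$. The two nets have the same tiles, corners, and edges, but their corners are grouped into vertices differently:

\begin{obs}\label{O:Rule}
Two corners on opposite sides of an edge lie at the same end of that edge in $\Lambda$ if and only if they lie at opposite ends of it in $\Lambda^*$.
\end{obs}

The next lemma is the source of the annuli mentioned in \textsection\ref{S:Intro}.

\begin{lemma}\label{L:Parallel}
If $\Sigma^*=S^2$, then every edge of $\Lambda$ is parallel to another edge of $\Lambda$.
\end{lemma}

\begin{proof}
At each corner of each tile, draw an arc joining the midpoints of the two sides. The arcs at a vertex $v$ of $\Lambda$ form a circle $C_v$, which we view in $\Sigma^*$. By Observation \ref{O:Rule}, $C_v$ crosses $C_w$ at the midpoint of each edge of $\Lambda$ from $v$ to $w$, and they meet nowhere else. Two circles in $S^2$ cross an even number of times.
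\end{proof}

\subsection{Taut nets}

Let $(E,A)$ be a marked diagram that is checkerboard colorable on its Carter surface. Call an edge \emph{mixed} if it joins a marked crossing to an unmarked one. On the Carter surface of $E^A$, the edges dual to the mixed edges form the {\bf canonical net} of $(E,A)$. Its dual is the corresponding graph on the Carter surface of $E$, because each Carter surface is a union of quadrilaterals dual to the crossings.

The \emph{complexity} of a net is the triple
\[(\text{number of edges},\ \text{genus of }\Sigma,\ \text{number of vertices}),\]
ordered lexicographically.

An ambient isotopy of $\Sigma\times I$ is {\bf admissible} if the fixed graph $\Lambda$ remains a net for the moving knot. All auxiliary arcs and surfaces move with the isotopy. A {\bf slide} moves a small local knot along $K$ through a wall. Admissible isotopies change the marked diagram by Move \ref{M:R}. Slides change it by Move \ref{M:Turn}, applied to a classical summand. Both preserve the virtual knots $K$ and $K^*$.

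\begin{definition}\label{D:Taut}
A net $\Lambda$ is {\bf minimal} if no sequence of admissible isotopies and slides leads to a marked diagram whose canonical net has smaller complexity than $\Lambda$. It is {\bf taut} if it is minimal and $\Lambda^*$ has no parallel edges. A round $E\to E^A$ is {\bf taut} if $E$ is checkerboard colorable and the canonical net of $(E,A)$ is taut.
\end{definition}

\begin{example}
Suppose that each tile is a disk with at least two strands, and that straight chords joining the ends of these strands have connected union. Then every diagram of each tangle is connected, so the net is minimal. It is taut if $\Lambda^*$ has no parallel edges.
\end{example}

\begin{prop}\label{P:Planar}
\leavevmode
\begin{enumerate}
\item Moves \ref{M:R} and \ref{M:Turn} take every marked classical diagram to the marked diagram of a taut net with $\Sigma^*=S^2$.
\item If $E_0$ and $E_1$ are classical and $E_0^{A_0}$ and $E_1^{A_1}$ are the same diagram, then $(E_0,A_0)$ and $(E_1,A_1)$ are related by instances of Move \ref{M:Turn}.
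\end{enumerate}
\end{prop}

\begin{proof}
Two parallel edges of a dual canonical net on $S^2$ bound a disk. Move \ref{M:Turn} on this disk makes the corresponding two edges of the diagram unmixed and affects no others. So we can lower the complexity of a canonical net until it is taut. This proves (1).

For (2), let $B$ be the symmetric difference of $A_0$ and $A_1$, so that $E_0^B=E_1$. The canonical net $\Lambda$ of $(E_0,B)$ lies on a sphere. By Lemma \ref{L:Parallel}, applied to $\Lambda^*$, the graph $\Lambda^*$ has parallel edges unless it is empty. Apply Move \ref{M:Turn} as above, to $A_0$ and $B$ simultaneously. This preserves $E_0^B$ and $A_1$. Eventually there are no mixed edges for $B$. After one more move, on the whole diagram if necessary, $B$ is empty.
\end{proof}

At a corner of a tile $T$, the {\bf corner curve} is the circle in $\partial T\times I$ that lies in the two adjacent walls, surrounds their two punctures, and crosses the post between them twice.

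\begin{prop}\label{P:Min}
Let $\Lambda$ be minimal. After any admissible isotopies and slides:
\begin{enumerate}
\item each edge of $D$ crosses $\Lambda$ at most once, and each region of $D$ is a disk containing at most one vertex of $\Lambda$;
\item no corner curve bounds an unpunctured disk in its tile.
\end{enumerate}
\end{prop}

\begin{proof}
Every mixed edge of $D$ crosses $\Lambda$. The Carter surface of $D$ has genus at most that of $\Sigma$, with equality only if all regions are disks. Every region along a mixed edge contains a vertex of $\Lambda$. Comparing $\Lambda$ with the canonical net now gives (1).

A disk as in (2) would cut off a ball containing one strand. After a slide and an admissible isotopy, this strand would have no crossings, contrary to (1).
\end{proof}

\begin{prop}\label{P:Curv}
Let $\Lambda$ be taut and nonempty. Then every vertex has degree at least four, every disk tile has at least four sides, and $\Sigma\neq S^2$. A disk made of tiles has at least four boundary edges, and it has exactly four only if it is a single tile.
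\end{prop}

\begin{proof}
A two-sided disk tile would give parallel edges in $\Lambda^*$. So would a vertex of degree two, by Observation \ref{O:Rule}. Thus, in \eqref{E:GB}, tiles and interior vertices contribute at most zero, and $\Sigma\neq S^2$. A boundary vertex of a disk contributes at most $1/4$, with equality only if it has a single corner. The last assertion follows.
\end{proof}

\section{Annuli and taut nets}\label{S:Annuli}

In this section, $\Lambda$ is a nonempty taut net for $K$, and $X=\Lambda\times I$. We also fix a finite, possibly empty, set $Q$ of vertical spanning arcs that miss $K$. Our isotopies will keep $Q$ vertical. Until \textsection\ref{S:Cut}, $Q$ misses $X$.

\subsection{Normal surfaces}\label{S:Normal}

Let $S$ be a sphere, an essential annulus, or a square with ends in $Q$. Assume that $S$ is transverse to $X$, that it has at most two punctures, and that each arc of $Q$ lies in $S$ or misses it. The walls cut $S$ into faces. The vertices are the points of $S$ on posts, together with the points where its horizontal boundary meets a wall or an end. The \emph{weight} of $S$ is the number of its points on posts, followed lexicographically by the number of its arcs and circles in walls.

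Let $\phi\subset T\times I$ be a disk face. Suppose that $\partial\phi$ contains at most one horizontal arc and is not a core circle of $\partial T\times I$. Then $\partial\phi$ cuts a disk from $\partial T\times I$, the {\bf shadow} of $\phi$. The face and its shadow bound a ball, possibly together with a horizontal disk. This ball misses $Q$, and the two disks have equally many punctures modulo 2.

We can lower the weight in two situations.
\begin{enumerate}[label=(\alph*)]
\item An arc of $S$ in a wall cuts off an unpunctured disk, together with an arc in a post and possibly a horizontal arc. Push $S$ across this disk.
\item A face and its shadow are both unpunctured, or both once punctured. Push the ball between them, with everything in it, across the shadow.
\end{enumerate}
Each push preserves $K$, unless the ball in (b) contains a knotted arc, in which case it performs a slide. Call $S$ {\bf normal} if neither push applies. A {\bf cap} is a twice-punctured disk face whose shadow consists of two once-punctured pieces of the walls at a corner. A cap has $\kappa\le1/2$.

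\begin{lemma}\label{L:Small}
If $S$ is normal, then every face with $\kappa>0$ is twice punctured. If, moreover, $S$ is not a sphere and $S\setminus K$ is $\pi_1$-injective, then such a face is a cap.
\end{lemma}

\begin{proof}
We set aside the trivial case of an unpunctured sphere missing $X$. Unless the face is all of a sphere $S$, it is a disk with at most three corners, so it has a shadow by Proposition \ref{P:Curv}.

If it meets a post, then its shadow has pieces in two walls, both punctured by (a). The face is then twice punctured, by parity and Proposition \ref{P:Min}(2), so it is a cap. If it meets no post, then its shadow lies in one wall. By parity and (b), the face is twice punctured and its shadow is unpunctured. For an annulus or a square, this contradicts $\pi_1$-injectivity.
\end{proof}

Caps can be removed, although not by isotopy.

\begin{construction}\label{C:Swap}
Let $S$ be a normal annulus or square with a cap $\phi$, and let $S\setminus K$ be $\pi_1$-injective. Each curve of $S$ in the shadow of $\phi$ cuts a disk from $S$. No such curve surrounds exactly one puncture of the shadow, since both punctures of $S$ lie in one face. None surrounds no puncture: either (a) would apply, or the disk in $S$ would be unpunctured and, by \eqref{E:GB}, would contain a face with $\kappa>0$.

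Hence an innermost curve is parallel to $\partial\phi$, and it cuts a twice-punctured disk $\Delta$ from $S$. To {\bf swap}, replace $\Delta$ by the part of the shadow inside this curve. The result is embedded and twice punctured. Pushing the new disk across the post gives it smaller weight than $S$.
\end{construction}

Suppose instead that $S$ is a normal annulus or square that meets $X$ and has no face with $\kappa>0$. The four corners of a square contribute $1=\chi(S)$ to \eqref{E:GB}. All other terms are at most zero, so they all vanish. No circle of $S$ lies in a wall, since it would bound a disk in $S$ containing a face with $\kappa>0$. Thus all faces are quadrilaterals, and all interior vertices have degree four. It follows that $S$ is a rectangular or cylindrical {\bf grid}, with rows numbered from the top. If there is only one row, then $S$ meets $X$ in spanning arcs, and an admissible isotopy fixing $Q$ makes $S$ vertical.

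Say that an arc in a wall runs \emph{across} if it joins the two vertical sides. In a normal grid with at least two rows, the lower arc of each face in the first row runs across. Otherwise, the two lateral arcs of the face would be parallel in one wall, its shadow would be once punctured, and (b) would apply.

\subsection{Grids}

\begin{lemma}\label{L:Grid}
Let $S$ be an essential annulus with at most two punctures, and suppose that {\rm(a)} does not apply. Then $S$ is not a grid with two or more rows in which the arcs below the first row all run across.
\end{lemma}

\begin{proof}
Suppose otherwise. Call an arc that runs across a wall \emph{high} or \emph{low}, according as it passes above or below the puncture. We first show that every column is punctured.

By (a), the shadow of the first face in a column contains the punctures of both lateral walls. So, if this face is unpunctured, its lower arc is high.

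Next, take a middle face whose upper arc runs across. Its boundary crosses posts four times, and there are no two-sided disk tiles. So either it circles a four-sided disk tile, or it runs twice across one wall and turns around the puncture in each neighboring wall. In both cases the lower arc runs across. If the face is unpunctured, then its upper and lower arcs are both high or both low. In the second case this follows from parity. In the first case, the boundary would otherwise separate two adjacent punctures from the other two, contrary to Proposition \ref{P:Min}(2).

Finally, if the last face is unpunctured, its upper arc is low. So every column is punctured. The circle below the first row follows a closed walk in the bipartite graph $\Lambda$, so there are exactly two columns.

This walk consists of edges $f,f'$, which pass straight through two vertices $b,w$ of degree four. Let the lateral arcs of the first row lie in the walls $e$ at $b$ and $e'$ at $w$. Let those of the second row lie in $g$ at $b$ and $g'$ at $w$. By Observation \ref{O:Rule}, the corner $(e,f)$ at $b$ and the corner $(f,g')$ at $w$ belong to one vertex of $\Lambda^*$. So do the corners $(e,f')$ at $b$ and $(f',g')$ at $w$. These two vertices are the endpoints in $\Lambda^*$ of both $e$ and $g'$. Since $\Lambda$ is taut, $e=g'$, and likewise $e'=g$.

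Therefore $e,f,e',f'$ form a component of $\Lambda$. It borders one red and one blue boundary circle, each with sides $e,f,e',f'$ in this cyclic order. All lateral arcs of the grid lie in $e$ and $e'$.

An unpunctured face in the first or last row cuts off a strand of $K$ joining the punctures of $e$ and $e'$. Two such faces of different colors would give a closed component of $K$ that misses $f$, which is impossible since $K$ is a knot. The two faces in a row have different colors. Hence the first and last rows each contain one punctured and one unpunctured face, and the two unpunctured faces lie in the same tile $T$.

The strand that they cut off is homotopic, in the complement of the other strands of $T$, to two arcs in $\partial T\times I$. One passes above the puncture of $f$ or $f'$, and the other passes below one of these punctures. The two arcs form a loop that is nullhomotopic in the complement of the other strands.

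If both arcs cross the same wall, this loop is a meridian of another strand. If they cross different walls, it is a core circle of $\partial T\times I$. Then $T$ is a disk, and the loop separates the two ends of the only other strand. In either case the loop is homologically nontrivial in the complement of the other strands, a contradiction.
\end{proof}

\begin{cor}\label{C:Nonstab}
The knot $K$ is nonstabilized. Admissible isotopies and slides carry any twice-punctured sphere into a tile.
\end{cor}

\begin{proof}
A normal unpunctured essential annulus misses $X$ or is a grid with one row, by Lemmas \ref{L:Small} and \ref{L:Grid}. So it can be made vertical, contrary to Proposition \ref{P:Min}(1). If a normal twice-punctured sphere met $X$, then at most one term in \eqref{E:GB} would be positive, and that term would be at most $1$.
\end{proof}

For the rest of this section, assume that $K$ is locally trivial. Then no slides are needed.

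\subsection{Cutting along an annulus}\label{S:Cut}

Let $\cA$ be a twice-punctured essential annulus that contains at most one arc of $Q$ and misses the others. Suppose that an admissible isotopy makes $Q$ and $\cA=\gamma\times I$ vertical. The circle $\gamma$ visits two regions of $D$. By Proposition \ref{P:Min}(1), a further isotopy of $\Sigma$ preserving $D$ arranges that:
\begin{itemize}
\item $\gamma$ passes through each vertex of $\Lambda$ in these two regions;
\item $\gamma$ contains each edge of $\Lambda$ that crosses the same edge of $D$ as it does;
\item $\gamma$ otherwise misses $\Lambda$, and the arcs of $Q$ off $\cA$ miss $X$.
\end{itemize}
We call the result a {\bf position} of $\cA$. The two arcs of $\gamma\setminus D$ determine two adjacent lines in $\cA$, the {\bf pair} of the position. An arc of $Q$ on $\cA$ belongs to the pair.

Fix a line $y$ that is equal or adjacent to the arc of $Q$ on $\cA$, if there is one. Given a position, let $n$ be the line of its pair nearer to $y$. If $y\ne n$, let $n^+$ be the neighbor of $n$ in the direction of $y$. The position is {\bf settled toward $y$} if:
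\begin{itemize}
\item $y=n$, or no position has the pair $\{n,n^+\}$; and
\item no position with the same pair has more edges of $\Lambda$ in $\gamma$.
\end{itemize}
From any position we can reach a settled one by moving the pair along the geodesic toward $y$. A line is {\bf ahead} if it belongs to the pair, or if the geodesic from $n$ to it passes through $n^+$.

For the rest of \textsection\ref{S:Cut}, fix a position settled toward $y$. Let $F$ be $\Sigma$ cut along $\gamma$, and call the two copies of $\cA$ in $F\times I$ its \emph{sides}. The edges of $\Lambda$ not contained in $\gamma$ give the \emph{inner walls}, and they cut $F$ into tiles. A vertex on $\gamma$ gives an \emph{outer post} of a side only if some inner wall meets it on that side. The outer posts cut each side into \emph{outer walls}. Each outer post belongs to the pair. Since colors alternate, an even number of inner walls meet each side.

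\begin{lemma}\label{L:Corner}
Let $c$ be $\delta_y$ or a line that is ahead, in minimal position with the outer posts of a side. Consider a disk in a tile of $F\times I$ that misses the arcs of $Q$ off $\cA$. Suppose that its shadow consists of two once-punctured pieces at a corner: one in an inner wall $e$, and one cut from an outer wall by an arc of $c$. Then the disk is punctured. Also, no tile of $F$ is a two-sided disk.
\end{lemma}

\begin{proof}
Let $v$ be the post at the corner. The arc of $c$ misses a line $\ell$ adjacent to $v$. If the side has two outer posts, take $\ell$ to be the other one. Otherwise, take $\ell$ from Fact \ref{F:Tree}(2). In either case, $\{v,\ell\}$ is the pair or is $\{n,n^+\}$.

Suppose that the disk is unpunctured. It then cuts off an unknotted strand, running around the corner from $e$ to a once-punctured square in $\cA$ between $v$ and $\ell$.

If $\{v,\ell\}$ is the pair, an isotopy in the tile removes all crossings from this strand. Then $e$ and $\gamma$ cross the same edge of $D$. By Proposition \ref{P:Min}(1), we get a position with the same pair and one more edge of $\Lambda$ in $\gamma$.

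If $\{v,\ell\}=\{n,n^+\}$, then $v$ is the only outer post of its side. Push $\cA$ slightly toward that side, so that it meets $X$ only in vertical arcs near $v$. An isotopy in a tile now makes $\ell$ vertical, and we get a position with the pair $\{n,n^+\}$.

Both conclusions contradict the choice of position. Finally, a two-sided disk tile would have one inner wall, one once-punctured outer wall, and one unknotted strand. The first case excludes this as well.
\end{proof}

We now consider two kinds of surfaces $S\subset F\times I$, both with interiors missing $Q$.
\begin{itemize}
\item Twice-punctured disks with boundary $\delta_y$.
\item Squares with at most two punctures. One end is a line that is ahead, and the other is such a line or an arc of $Q$ off $\cA$. If there are two punctures, the two ends represent the same line. We require the square to be \emph{essential}, meaning that it ends on $Q$ or that its top arc is not boundary-parallel in $F$.
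\end{itemize}

\begin{obs}\label{O:Close}
No unpunctured essential square has the same line at both ends.
\end{obs}

Indeed, joining its ends would give an unpunctured essential annulus. By Observations \ref{O:Inc} and \ref{O:Close}, $S\setminus K$ is $\pi_1$-injective for both kinds of surface.

Put $\partial S$ in minimal position with the outer posts, without crossing an arc of $Q$ that it misses. Then apply (a) and (b) wherever they do not involve an outer wall or post.

A {\bf post compression} is a disk that misses $K$, meets $S$ in an arc $\alpha$ of its boundary, and is otherwise bounded by an arc $\beta$ in an outer post and possibly a horizontal arc. Suppose that $S$ has no post compression and that $\partial S$ does not lie in one outer wall. We examine the positive terms in \eqref{E:GB}.

There is no disk as in (a) at an outer post, since an outermost one would be a post compression. Using Fact \ref{F:Tree}(2) and Lemma \ref{L:Corner}, the proof of Lemma \ref{L:Small} shows that a face with $\kappa>0$ is a cap if it has a shadow. If it has no shadow, then its boundary circles a three-sided disk tile, and $\kappa=1/4$. By parity, such a tile has a twice-punctured outer wall, and $\partial S$ runs across this wall.

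So these triangular faces occur only along a side with a single outer post. At least two inner walls meet that post, so each point of $\partial S$ on it contributes at most $-1/4$. Fact \ref{F:Tree}(2) now gives:

\begin{obs}\label{O:Count}
If a boundary circle or an end of $S$ crosses the only outer post of its side, then the vertices and triangular faces along it contribute a negative total to \eqref{E:GB}, not counting corners of $S$. Apart from these faces, the only positive terms come from caps and from corners of $S$.
\end{obs}

The same holds when $\partial S$ lies in one outer wall, unless $S$ is a single face.

\begin{lemma}\label{L:Disk}
Let $S$ be a twice-punctured disk with boundary $\delta_y$. Then $S$ is parallel, respecting $K$, to a disk in $\cA$, or else $S$ can be isotoped off the inner walls and outer posts.
\end{lemma}

\begin{proof}
Suppose that there is a post compression. Then $\beta$ and an arc of $\delta_y$ form a nullhomotopic circle in $\cA$. By minimal position, $\beta$ lies in the disk bounded by $\delta_y$ and separates its punctures. By parity, $\alpha$ separates the punctures of $S$. The compressing disk cuts the ball between $S$ and $\cA$ into two balls, each containing one unknotted arc. So $S$ is parallel into $\cA$.

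Otherwise, $S$ is a single face. If it were not, Observation \ref{O:Count} would give $\chi(S)\le1/2$, since there is at most one cap.
\end{proof}

\begin{lemma}\label{L:Square}
Let $S$ be an essential square as above, with ends $x$ and $x'$, where $x$ cannot be isotoped off the outer posts of its side. Suppose that $x'$ is an arc of $Q$ or lies on the geodesic from $x$ to $n$, and that $x'=x$ only if $S$ is twice punctured.

Then there is an essential square with one puncture fewer, in which one end is unchanged and the other has moved one step toward $n$. In particular, $S$ is punctured.
\end{lemma}

\begin{proof}
Suppose that there is a post compression. Since $S$ is essential, $\alpha$ does not join its two ends. So $\beta$ and a subarc of one end cut a disk from $\cA$. Replacing that subarc by $\beta$ gives a line that crosses the post less often. If the disk had zero or two punctures, the new line would be isotopic to the old one, contrary to minimal position. So it has one puncture, and the new line is adjacent to the old one. By Fact \ref{F:Tree}(1), it is one step closer to $n$. By parity, $\alpha$ cuts a once-punctured disk from $S$. Compressing and discarding this disk gives the desired square.

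Suppose next that there is no post compression but there is a cap. Swap as in Construction \ref{C:Swap}; this preserves the ends and keeps the square essential. If the cap is at an inner post, the weight drops and we start again. If it is at an outer post, push the new disk slightly into the tile. It is then parallel to a disk in the shadow, so there is a post compression, and we are done.

It remains to rule out the case with no post compression and no cap. By Observation \ref{O:Count}, a side whose outer posts are crossed by an end has two outer posts, and $S$ is a grid. The grid has at least two rows, and its ends cross the outer posts equally often. So $x'$ is a line, and by Fact \ref{F:Tree}(1), $x'=x$. Each outer post crossed by an end meets exactly one inner wall.

The arcs below the first row run across. Otherwise, some face of the first row would have both lateral arcs in one wall. If that wall were inner, (b) would apply, and if it were outer, $S$ would be inessential.

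Suppose that the two ends lie on the same side. The path below the first row then starts and finishes at the same outer post, along its only inner edge, and passes straight through each intervening vertex. Such a path equals its own reverse, which is impossible.

Suppose that the two ends lie on opposite sides. A vertex of $\Lambda$ crossed by $x$ has one inner edge on each side and has degree at least four. So $\gamma$ consists of two edges of $\Lambda$. Gluing the ends of $S$ together gives an essential annulus that contradicts Lemma \ref{L:Grid}.
\end{proof}

\subsection{Twice-punctured annuli are visible}

\begin{theorem}\label{T:Visible}
Let $\Lambda$ be a taut net for a locally trivial knot. Let $\cA$ be a twice-punctured essential annulus that contains at most one arc of $Q$ and misses the others. Then an admissible isotopy makes $\cA$ and $Q$ vertical.
\end{theorem}

\begin{proof}
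Move $Q$ off $X$ and induct on the weight of $\cA$. We may assume that $\cA$ is normal. If it has no cap, then it misses $X$ or is a grid with one row, by Lemmas \ref{L:Small} and \ref{L:Grid}, and we are done.

Otherwise, a swap gives an annulus $\cA_1$ of smaller weight, which contains the same arcs of $Q$. Up to isotopy, $\cA$ is obtained from $\cA_1$ by replacing a twice-punctured disk with a twice-punctured disk $\Delta$ whose interior misses $\cA_1$. (If the swapped disks meet the top or bottom, first isotope them to agree near it.) Write $\partial\Delta=\delta_y$. If $\cA_1$ contains an arc of $Q$, that arc represents $y$.

By induction, $\cA_1$ has a position. Settle it toward $y$ and apply Lemma \ref{L:Disk} to $\Delta$. If $\Delta$ is parallel into $\cA_1$, then $\cA$ is isotopic to $\cA_1$, preserving $K$ and $Q$. Otherwise, $\Delta$ can be moved off the inner walls and outer posts. After a small push toward the side containing $\Delta$, the annulus $\cA$ meets $X$ only in spanning arcs, so it can be made vertical.
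\end{proof}

For separating annuli, this says that every annular connect sum decomposition appears in a diagram obtained by isotoping the tangles. It is thus a counterpart, for arbitrary tangles, of Kindred's theorem on alternating diagrams \cite{kindred}.

\section{Two nets in one diagram}\label{S:Two}

\begin{theorem}\label{T:Two}
Let $\Lambda_0$ and $\Lambda_1$ be taut nets for knots $K_i\subset\Sigma_i\times I$ that represent the same virtual knot, and suppose that $\Sigma_1^*=S^2$. Then, after admissible isotopies and slides for the respective nets, $K_0$ and $K_1$ have the same diagram.
\end{theorem}

\begin{proof}
Both knots are nonstabilized, by Corollary \ref{C:Nonstab}, or by Proposition \ref{P:Min}(1) for an empty net. So Theorem \ref{T:Kup} identifies the two pairs. This finishes the proof if either net is empty, so assume that neither is.

Suppose that some ball meets the knot in a knotted arc. By Corollary \ref{C:Nonstab}, we can move this ball into a tile, for each net separately. Replace the knotted arc by an unknotted one. The two pairs remain homeomorphic. The nets remain taut, since a small local knot can be carried along any sequence of admissible isotopies and slides. For the same reason, the theorem for the new knots implies the theorem for the old ones. Each such step removes a nontrivial summand from the classical knot $K_1^*$. We may therefore assume that the knot is locally trivial.

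Write $(\Sigma,K,\Lambda)$ for $(\Sigma_0,K_0,\Lambda_0)$ and $X=\Lambda\times I$. Let $Y\subset\Sigma\times I$ be the image of $\Lambda_1\times I$. We will make $Y$ vertical by an isotopy that is admissible for $\Lambda$.

Call the union of two walls of $Y$ with the same two posts a \emph{2-cycle}. By Lemma \ref{L:Parallel}, every wall of $Y$ lies in a 2-cycle. By Proposition \ref{P:Curv}, every 2-cycle is a twice-punctured essential annulus.

\smallskip
\emph{Step 1: the posts of $Y$.} Let $Q$ be a largest set of posts of $Y$ that an admissible isotopy makes vertical. Suppose that some post $y$ is not in $Q$.

Any 2-cycle $\cA$ containing $y$ has a position, by Theorem \ref{T:Visible}. In every position, $y$ is not in the pair, and $y$ cannot be isotoped off the outer posts of either side. Otherwise, pushing $\cA$ toward that side if necessary, we could make $y$ vertical along with $Q$.

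Let $y'$ be the other post of $\cA$. Call $(\cA,y)$ \emph{outward} if $y\notin Q$ and, in some position, $y'$ is the neighbor of $y$ in the direction of the pair. If $y'$ does not lie in that direction, then it is not in the pair, so $y'\notin Q$ and $(\cA,y')$ is outward. Thus some $(\cA,y)$ is outward.

\begin{claim}
Let $(\cA,y)$ be outward, and let $e'\not\subset\cA$ be a wall of $Y$ at $y$. Then $e'$ lies in a 2-cycle $\cA'$, with posts $y$ and $z$, such that:
\begin{enumerate}
\item the walls of $\cA$ and $\cA'$ bound a four-sided disk tile $Z$ of $Y$, with corners $y,y',y,z$;
\item the tangle in $Z$ is a product between $\cA$ and $\cA'$, each cut along $y$;
\item this product carries $z$ to a line $\bar z\ne y'$ of $\cA$ that is adjacent to $y$;
\item $(\cA',z)$ is outward.
\end{enumerate}
\end{claim}

To prove the claim, settle the given position of $\cA$ toward $y$. The line $y'$ still lies in the direction of the pair.

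There is no once-punctured essential square with ends $y,y'$. Indeed, Lemma \ref{L:Square} would turn it into an unpunctured one. The new square would either have both ends $y'$, contrary to Observation \ref{O:Close}, or still have an end $y$, contrary to Lemma \ref{L:Square}. By Lemma \ref{L:Square} once more, there is no twice-punctured essential square with both ends $y$.

If $e'$ joined $y$ to $y'$, it would be a once-punctured square with these ends. It would be essential, since no two edges of $\Lambda_1$ bound a disk. So $e'$ joins $y$ to a third post $z$. Choose a 2-cycle $\cA'=e'\cup e''$. Cut along $y$, and pushed off $z$ if $z\in Q$, it is a twice-punctured square with both ends $y$. So it is inessential. Proposition \ref{P:Curv} now gives (1).

Add the top and bottom of $Z$ to this square and push them inward. This gives a twice-punctured disk with boundary $\delta_y$. Since $y$ crosses the outer posts, so does $\delta_y$, and Lemma \ref{L:Disk} gives (2). If $\bar z$ were $y'$, the corner curves of $Z$ at $y$ would bound unpunctured disks, contrary to Proposition \ref{P:Min}(2) for $\Lambda_1$. This gives (3).

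The line $\bar z$ is ahead and is farther from the pair than $y$ is, so it crosses the outer posts. The product contains an unpunctured square with ends $\bar z$ and $z$. By Lemma \ref{L:Square}, $z\notin Q$. We can therefore isotope $\cA'$ through the product to a parallel copy of $\cA$, fixing $Q$. This gives a position of $\cA'$ in which $y$ is the neighbor of $z$ in the direction of the pair. That proves (4) and the claim.

Every post of $Y$ meets at least four walls, so we can apply the claim repeatedly. We obtain outward 2-cycles $(\cA_j,y_j)$, where $\cA_j$ has posts $y_{j-1}$ and $y_j$, and product tiles $Z_j$ between $\cA_j$ and $\cA_{j+1}$. No further wall meets $y_{j+1}$ on the side of $Z_j$, so $Z_{j+1}$ lies on the other side of $\cA_{j+1}$.

There are finitely many tiles, and the only free walls of $Z_1\cup\dots\cup Z_j$ are those of $\cA_1$ and $\cA_{j+1}$. So the chain closes up: $(\cA_{m+1},y_{m+1})=(\cA_1,y_1)$ for some $m\geq2$. These $m$ tiles fill $\Sigma\times I$. Hence $Q$ is empty, and the pair $(\Sigma\times I,K)$ cut along $\cA_1$ is a product.

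This product induces an automorphism $\varphi$ of the tree of lines of $\cA_1$. By (3), the posts $y_0,y_1,\dots,y_{m+1}$ give a path in the tree without backtracking, and $\varphi$ takes the first edge of this path to the last. So $\varphi$ is a translation of length $m$ along an axis through $y_0$ and $y_1$, in that direction.

Take the settled position of $\cA_1$ used in the claim. Its line $n$ lies on the $y_0$ side of $y_1$. Hence the geodesics from $n$ to $y_1$ and from $n$ to $\varphi(n)$ begin with the same edge. So $\varphi(n)$ is ahead. It has distance at least two from both lines of the pair, so it crosses the outer posts. But the product contains an unpunctured essential square with ends $\varphi(n)$ and $n$. This contradicts Lemma \ref{L:Square}. Thus $Q$ contains every post of $Y$.

\smallskip
\emph{Step 2: the walls of $Y$.} Move $Q$ off $X$. The walls of $Y$ are once-punctured squares with ends in $Q$. Applied as ambient isotopies, pushes (a) and (b) fix $Q$ and lower the total weight of these squares. So we can make them all normal.

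By Lemma \ref{L:Small}, each wall of $Y$ misses $X$ or is a grid. Such a grid has one row, because its ends miss $X$. So $Y$ meets $X$ only in spanning arcs. Straighten these arcs in the walls of $X$. Then straighten the remaining disjoint squares in each tile, with a neighborhood of $Q$ removed. This admissible isotopy makes $Y$ vertical.

The homeomorphism $\Sigma_1\times I\to\Sigma\times I$ now takes $\Lambda_1\times I$ to a vertical set. Straightening it on posts, walls, and tiles in turn makes it a product map. This changes $K_1$ by an isotopy that is admissible for $\Lambda_1$, after which the two diagrams agree.
\end{proof}

\section{Virtualized knots}\label{S:Final}

\subsection{Classification}

\begin{theorem}\label{T:Moves}
Two marked classical knot diagrams have equivalent virtualizations if and only if they are related by Moves \ref{M:R} and \ref{M:Turn}.
\end{theorem}

\begin{proof}
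Move \ref{M:R} changes $E^A$ by a Reidemeister move, performed in a disk that has been turned over if the crossings are marked. Move \ref{M:Turn} reverses the arrows of the crossings in its disk, keeps their signs, and changes their marks. So it does not change $E^A$ at all.

Conversely, suppose that the virtualizations are equivalent. By Proposition \ref{P:Planar}(1), we may assume that both marked diagrams come from taut nets whose duals lie on spheres. By Theorem \ref{T:Two}, further moves make the two virtualized diagrams identical. Proposition \ref{P:Planar}(2) finishes the proof.
\end{proof}

Move \ref{M:Turn} rotates a connected summand about its axis, which is an isotopy of the oriented classical knot. Therefore:

\begin{cor}\label{C:Parent}
A virtual knot has at most one parent.
\end{cor}

\subsection{Sequences of rounds}

\begin{prop}\label{P:Descend}
If $E\to E^A$ is a planar or taut round and $J$ is a parent of the virtual knot $E^A$, then $J$ is a parent of the virtual knot $E$.
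\end{prop}

\begin{proof}
For a planar round, $E$ and $E^A$ are virtualizations of one classical diagram. By Corollary \ref{C:Parent}, that diagram represents $J$.

For a taut round, let $\Lambda_0$ be the canonical net of $(E,A)$. By Proposition \ref{P:Planar}(1), the virtual knot $E^A$ also has a taut net $\Lambda_1$ with $\Sigma_1^*=S^2$ and $K_1^*=J$. Theorem \ref{T:Two} gives marked diagrams $(E_0,A_0)$ and $(E_1,A_1)$ with $E_0^{A_0}=E_1^{A_1}$, where $E_0$ is equivalent to $E$ and $E_1$ is a classical diagram of $J$. So $E_0$ is a virtualization of $E_1$.
\end{proof}

\begin{theorem}\label{T:Rounds}
Suppose that a sequence of generalized Reidemeister moves, planar rounds, and taut rounds leads from one classical knot to another. Then the two knots are isotopic.
\end{theorem}

\begin{proof}
The last knot is its own parent. Applying Proposition \ref{P:Descend} backward along the sequence shows that it is a parent of the first knot. The first knot is also its own parent, so Corollary \ref{C:Parent} applies.
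\end{proof}

\section{Conclusion}\label{S:Conclude}

Any round on a checkerboard colorable diagram can be replaced by one whose canonical net is minimal, without changing the virtual knots before and after it. If the new round is not taut, then two mixed edges of $E$ border the same two regions. They determine a twice-punctured annulus in the thickened Carter surface of $E$. Thus, among checkerboard colorable diagrams, the rounds that Theorem \ref{T:Rounds} does not cover are those in which the Gauss word is nonplanar and the dual net contains such an annulus.

Regluing along such an annulus depends on a choice of two adjacent lines in it, and different choices differ by the insertion of a two-strand annular braid. In \textsection\ref{S:Two}, Lemma \ref{L:Parallel} supplied further annuli that controlled this choice. We do not know how to control it without that lemma.

Finally, our results are for knots. The proof of Lemma \ref{L:Grid} uses connectedness to exclude a closed component that punctures just two walls. An extension of Theorem \ref{T:Moves} to links would have to treat such components separately.

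\end{document}
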